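\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Ball{\mathbb{B}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title[A periodic curvature flow with two effective motions]{A periodic curvature flow with two different effective motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the gradient flow of a periodic, uniformly elliptic surface energy of class $C^2$ need not homogenize. Our example is planar and arbitrarily $C^2$--close to the Euclidean length. Along one sequence of periods tending to zero the evolutions converge to an anisotropic curvature flow with mobility close to one. Along another sequence nothing moves in the limit.
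\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the limit as $\eps\to0$ of planar curves moving with normal velocity
\begin{equation}\label{e:law}
V=-\dive\Bigl[\varphi_\nu\Bigl(\frac x\eps,\nu\Bigr)\Bigr],
\end{equation}
where $\nu$ is the outer normal and $\varphi(z,\cdot)$ is a uniformly convex norm, periodic in $z$. This is the $L^2$--gradient flow of the energy
\[
F_\eps(E)=\int_{\partial E}\varphi\Bigl(\frac x\eps,\nu\Bigr)\,d\mathcal H^1 .
\]
The functionals $F_\eps$ always $\Gamma$--converge to an anisotropic perimeter, whose density $\overline\varphi$ is given by a cell formula \cite{CT,CGN}. The expected limit of \eqref{e:law} is the motion by $\overline\varphi$--curvature multiplied by an effective mobility, which may vanish. This prediction is known as the Einstein relation \cite{Sp,M2,FM}.

Limits of this kind have been obtained for diffuse interfaces when a smooth family of standing waves exists \cite{BS}, and for graphs in laminar media \cite{BCN,M2}. Feldman and Morfe \cite{FM} constructed planar media in which all curves are pinned, so that the limit exists with zero mobility. Morfe \cite[Theorem 1]{M1} proved homogenization in the plane for every well--posed, uniformly elliptic geometric equation with continuous periodic coefficients under which straight lines are stationary. That theorem does not cover \eqref{e:law}, which contains a term of order $1/\eps$. The homogenization of such equations in divergence form is pointed out as an open problem in \cite[Section 3]{M1}.

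We prove that, for continuous coefficients, the answer is negative. There is an integrand $\varphi$ of class $C^2$, as close to $|\nu|$ in $C^2$ as we wish, for which the level set formulation of \eqref{e:law} is well posed and $\overline\varphi(\nu)=|\nu|$, but the solutions converge to those of
\[
V=0\quad\text{along a sequence }\eps_j\to0,\qquad
V=-B(\nu)\kappa\quad\text{along a sequence }\eps_j'\to0 .
\]
Here $\kappa$ is the Euclidean curvature, $B$ is continuous and close to $1$, and the sequences do not depend on the initial datum (see Theorem \ref{t:main}). The example uses the dependence of $\varphi$ on $\nu$, and gives no H\"older modulus for its second derivatives. We do not settle the question for smoother integrands, or for isotropic ones.

Periodic homogenization of fronts is known to fail when the front leaves bubbles behind or develops fingers \cite{CLS,CM}. Neither occurs here, since both limits are locally uniform. Nor is the first limit due to stationary obstacles as in \cite{FM}, which would act at all small scales. The mechanism is the following. Consider the lines tangent to a family of large parallel parabolas, and to their lattice translates. They form a surface in the space of positions and directions. We modify the integrand in a thin neighbourhood of this surface, so that the parabolas see a layered medium. Their speed is then a harmonic mean, which we can make arbitrarily small. A curve of much smaller curvature meets the neighbourhood only along a small fraction of its length, and is hardly affected. Repeating the modification at a sequence of scales gives the two limits.

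We use several known tools. We prescribe an integrand through its calibrations, which is the method of enveloping functions of Burago and Ivanov \cite{BI}; see \cite{Ch} for its use on tori. The harmonic mean law for an interface parallel to the layers is the one found for crystalline edges in \cite{BMN}. The passage to the limit relies on perturbed test functions \cite{Ev}, with approximate correctors in irrational directions as in \cite{M1}. Well--posedness follows from a generic uniqueness argument that goes back to Orlicz \cite{Or}.

The paper is organized as follows. Section \ref{s:setting} introduces the level set equation, barriers and calibrated integrands. In Section \ref{s:slow} we show that a $C^2$--small perturbation can stop the evolution at one scale while barely changing the mobility. In Section \ref{s:eff} we find the effective motion for calibrated integrands, and then prove the main theorem.

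\section{Setting of the problem}\label{s:setting}

\subsection{Notation}
We write $\T=\R/\Z$, $(a_1,a_2)^\perp=(-a_2,a_1)$, $a\wedge b=a^\perp\cdot b$, $\nu_c=(\cos c,\sin c)$ and $\tau_c=\nu_c^\perp$. The open disc of centre $x$ and radius $r$ is $\Ball_r(x)$. Gradients in $x$ and in $z=x/\eps$ are denoted by $D$ and $\nabla$, respectively.

If $\varrho>0$ is smooth and $\pi$--periodic, then
\begin{equation}\label{e:supp}
s_\varrho(c)=\frac12\int_0^\pi\varrho(c+c')\sin c'\,dc'
\end{equation}
solves $s+s''=\varrho$. It is therefore the support function of a smooth convex body with radius of curvature $\varrho$. Moreover $\min\varrho\le s_\varrho\le\frac12\int_0^\pi\varrho$ and $\|s_\varrho-1\|_{C^1}\le\int_0^\pi|\varrho-1|$.

\subsection{The level set equation}

\begin{definition}[Integrand]
An \emph{integrand} is a positive function $\varphi\in C^2(\T^2\times(\R^2\setminus\{0\}))$ which is even and positively $1$--homogeneous in $\nu$, and satisfies $\varphi_{\nu\nu}\nu^\perp\cdot\nu^\perp>0$. Distances between integrands are measured in $C^2(\T^2\times S^1)$.
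\end{definition}

Set $\kappa^\eps_\varphi[u]=\dive[\varphi_\nu(x/\eps,Du)]$. The level set formulation of \eqref{e:law} is
\begin{equation}\label{e:pde}
u_t=|Du|\,\kappa^\eps_\varphi[u]\quad\text{in }\R^2\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Initial data are always continuous and constant outside a compact set. A \emph{solution} is a bounded continuous viscosity solution. Since $\varphi$ is even, $-u$ solves the equation whenever $u$ does. For a continuous, positive and even function $B$ on $S^1$, also written $B(c)=B(\nu_c)$, we consider
\begin{equation}\label{e:eff}
u_t=B\Bigl(\frac{Du}{|Du|}\Bigr)|Du|\dive\frac{Du}{|Du|},\qquad u(\cdot,0)=u_0 .
\end{equation}

We use the following standard facts (see \cite{Gi,GGIS,BSS,BG}).
\begin{itemize}
\item[(V1)] Comparison holds for \eqref{e:eff}, and for \eqref{e:pde} if $\varphi$ is smooth: a bounded subsolution which is initially below $u_0$ lies below any bounded supersolution which is initially above $u_0$. These problems have a unique solution.
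\item[(V2)] Suppose that integrands converge to an integrand and that $\eps$ converges to a positive number. Then the upper half--relaxed limit of uniformly bounded subsolutions, initially below $u_0$, is a subsolution which is initially below $u_0$.
\item[(V3)] It is enough to use test functions whose spatial Hessian vanishes at the contact point if their spatial gradient does. The viscosity inequality also holds if the contact is only with respect to earlier times.
\item[(V4)] If $u$ is a subsolution, so are its truncations and the characteristic functions of the sets $\{u\ge a\}$.
\end{itemize}

\subsection{Barriers}
A \emph{barrier} for $(\varphi,\eps)$ on a compact subset of space--time is a smooth function $\psi$ such that $D\psi\ne0$ and $\psi_t>|D\psi|\kappa^\eps_\varphi[\psi]$ on that set. It is also a barrier for all integrands close to $\varphi$.

Let $u$ be a solution, $\mathcal Z=\{u\ge a\}$, and $P=(x_0,t_0)\in\mathcal Z$ with $t_0>0$. Testing the characteristic function of $\mathcal Z$ with $t$ and with $\psi$, we obtain from (V3) and (V4):
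\begin{itemize}
\item[(P1)] $P$ is a limit of points of $\mathcal Z\cap\{t<t_0\}$;
\item[(P2)] the restriction of a barrier to $\mathcal Z\cap\{t\le t_0\}$ has no local minimum at $P$.
\end{itemize}

A smooth function $\psi$ has \emph{type} $(c,\kappa,v)$ at $P$ if the set $\{\psi\le\psi(P)\}$ has outer normal $\nu_c$, curvature $\kappa$ and inward speed $v=\psi_t/|D\psi|$ at $P$.

\begin{definition}[Admissible and dominated types]
Let $(\varphi_i,\eps_i)$ be a sequence with $\eps_i\to0$. A type is \emph{admissible} if there is a function $\psi$ having this type at some point $P$, and $\psi$ is the uniform limit near $P$ of barriers $\psi_i$ for $(\varphi_i,\eps_i)$, defined for large $i$. A type $(c,\kappa',v')$ is \emph{dominated} if there is an admissible type $(c,\kappa,v)$ with $\kappa'<\kappa$ and $v'>v$.
\end{definition}

Translating $\psi_i$ by elements of $\eps_i\Z^2\times\R$ and adding constants, we can prescribe $P=(x_0,t_0)$ and assume $\psi(P)=0$. If $\phi(P)=0$ and $\phi$ has at $P$ a type $(c,\kappa',v')$ as above, Taylor's formula gives, near $P$,
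\begin{equation}\label{e:touch}
\psi>0\quad\text{on }\{\phi\ge0,\ t\le t_0\}\setminus\{P\}.
\end{equation}

\begin{lemma}\label{l:avoid}
Let $K(t)=\{\phi(\cdot,t)\le0\}$, $0\le t\le t_*$, be a smooth family of smooth compact sets, and assume that the type of $\phi$ is dominated at every point of $\{\phi=0\}$. Let $\Omega\supset K(0)$ be open. For every large $i$ there is a neighbourhood of $\varphi_i$ such that, if $\varphi$ belongs to it, $u$ solves \eqref{e:pde} with $\eps=\eps_i$, and $u(\cdot,0)<a$ in $\Omega$, then $u(\cdot,t)<a$ in $K(t)$ for all $t\le t_*$.
\end{lemma}

\begin{proof}
For $P\in\{\phi=0\}$ choose $\psi$, $\psi_i$ and a closed cylinder $Q$ centred at $P$, in which \eqref{e:touch} holds and such that $Q\cap\{t=0\}\subset\Omega\times\{0\}$. By compactness there are $\theta>0$ and a neighbourhood $U\subset Q$ of $P$ with the following properties: $\psi<\theta$ in $U$, and $\psi>3\theta$ at the points of the parabolic boundary of $Q$ where $\phi\ge0$ and $t\le\sup_Ut$. Cover $\{\phi=0\}$ by finitely many such $U$. Take $i$ so large that $|\psi_i-\psi|<\theta$ in each of the corresponding cylinders, and $\varphi$ so close to $\varphi_i$ that these finitely many functions $\psi_i$ are still barriers.

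Suppose that $\mathcal Z=\{u\ge a\}$ meets $K(t)$ for the first time at $t_1\in(0,t_*]$. By (P1), $\mathcal Z\cap\{t\le t_1\}\subset\{\phi\ge0\}$, so the contact point lies in one of the sets $U$. The minimum of $\psi_i$ on $\mathcal Z\cap Q\cap\{t\le t_1\}$ is then less than $2\theta$. It is attained neither on the parabolic boundary of $Q$ nor at $t=0$, which contradicts (P2).
\end{proof}

\subsection{Calibrated integrands}
Let $\sigma(z,c)$ be smooth and $\Z^2$--periodic in $z$, with $\sigma(z,c+\pi)=-\sigma(z,c)$. We put
\[
S=-\tau_c\cdot z+\sigma,\qquad \Theta=S_c,\qquad n=\nabla\Theta,\qquad w=n\wedge n_c,\qquad k=-\Theta-\Theta_{cc}.
\]
The functions $\Theta-\nu_c\cdot z$, $n$, $w$ and $k$ are periodic in $z$.

\begin{definition}[Calibrated integrand, mobility]
Assume that $w>0$ and that $c\mapsto n(z,c)$ winds once around the origin as $c$ runs through $[0,2\pi]$. The \emph{calibrated integrand} generated by $S$, and its \emph{mobility}, are
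\[
\varphi(z,\nu)=\max_c\ \nabla S(z,c)\wedge\nu,\qquad B(c)=\Bigl(\int_{\T^2}\frac{dz}{|n(z,c)|}\Bigr)^{-1}.
\]
\end{definition}

The curve $c\mapsto\xi(z,c)=(\nabla S)^\perp$ is centrally symmetric and has tangent $n^\perp$, positive curvature and turning number one. Hence it is convex, with outer normal $n$. Its support function $\varphi$ is a smooth integrand, and $\varphi_\nu(z,n(z,c))=\xi(z,c)$. For $\sigma=0$ we get $\varphi=|\nu|$ and $B=1$.

Each field $\xi(\cdot,c)$ is divergence free. Therefore, if $D\psi(x)$ is a positive multiple of $n(z,c(z))$ for a smooth function $c$, then
\begin{equation}\label{e:curv}
\kappa_\varphi^\eps[\psi]=\eps^{-1}\,n\wedge\nabla c .
\end{equation}

\begin{remark}\label{r:cell}
The homogenized density $\overline\varphi(\nu)=\inf_f\int_{\T^2}\varphi(z,\nu+\nabla f)\,dz$, where $f$ ranges over smooth periodic functions, equals $|\nu|$. Indeed, for $\nu=\nu_c$ the integral is at least $\int\xi\cdot(\nu_c+\nabla f)=1$, with equality for $f=\sigma_c$.
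\end{remark}

\begin{remark}\label{r:Z}
For fixed $c$, the map $Z(z)=\Theta\nu_c+\Theta_c\tau_c$ differs from the identity by a periodic map, and its Jacobian is $w>0$. So it is a diffeomorphism of $\T^2$, and $\int w\,dz=1$. In the coordinate $Z$, the operator $\mathcal D=n\wedge\nabla$ equals $w\,\tau_c\cdot\nabla_Z$.
\end{remark}

\section{Slow curves}\label{s:slow}

\subsection{A layered profile}
For a smooth function $g(y,b)$ on $\T\times\R$ we set
\[
m[g]=1+g_y,\qquad A[g]=\frac1{m[g]}\,\partial_b\Bigl(\frac{b-g_b}{m[g]}\Bigr).
\]
In the application, $m$ will multiply the speed of the parabolas and $A$ will multiply the curvature of the Wulff shape. The next lemma shows that the first factor can have small harmonic mean while the second stays close to one. The proof is a construction of Riesz product type.

\begin{lemma}\label{l:profile}
Let $\eta,R>0$ and $I=[\frac18,\frac38]$. There is a smooth function $\Sigma(y,b,\lambda)$ on $\T\times\R\times[0,1]$, odd in $b$, which vanishes for $\lambda$ near $0$ and for $(y,b)\notin I\times[-\frac18,\frac18]$, and such that
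\begin{itemize}
\item[(i)] $m[\Sigma_b]>0$ and $|\log A[\Sigma_b]|<\eta$ for every $\lambda$;
\item[(ii)] the function $m_*(y)=1+\Sigma_{yb}(y,0,1)$ satisfies $R_*:=\int_0^1 dy/m_*>R$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix even functions $\chi_0,\chi_2\in C_c^\infty(-1,1)$ with zero integral, equal to $1$ and to $b^2/2$ near $0$, respectively. Let $\gamma\in C_c^\infty(0,1)$ be nonzero, extend it periodically, and put
\[
g^0(y,b)=\chi_0(b)\gamma(y)+\chi_2(b)\bigl(1-(1+\gamma'(y))^2\bigr).
\]
Take $\gamma$ so small in $C^2$ that $m[\lambda g^0]>0$ and $|\log A[\lambda g^0]|<\eta$ for all $\lambda\in[0,1]$. At $b=0$ we have $m[g^0]=1+\gamma'$ and $1-g^0_{bb}=(1+\gamma')^2$. By Jensen's inequality, $\varkappa=\int_0^1dy/(1+\gamma')>1$.

Let $\mathcal G$ be the class of smooth functions $g$ supported in $I\times[-\frac18,\frac18]$, even in $b$, with $\int g\,db=0$ for every $y$, and such that
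\[
m[g]>0,\qquad|\log A[g]|<\eta,\qquad 1-g_{bb}=m[g]^2\ \text{ at }b=0 .
\]
It contains $0$. Given $g\in\mathcal G$, let $\vartheta(y)=y+g(y,0)$ and $m_0=\vartheta'>0$. For a large multiple $L$ of $8$ define
\[
\hat g(y,b)=\frac1L\,g^0\bigl(L\vartheta(y),\beta\bigr),\qquad\beta=\sqrt L\,m_0(y)\,b,
\]
for $y\in I$, and $\hat g=0$ otherwise. This function is smooth, because $L\vartheta$ is an integer at the endpoints of $I$. It is even in $b$ and has zero integral in $b$.

We have $m[g]=m_0+O(b^2)$ and $b-g_b=m_0^2b+O(b^3)$. Hence, for $y\in I$ and $|\beta|\le1$,
\begin{align*}
m[g+\lambda\hat g]&=m_0\bigl(1+\lambda g^0_y+O(1/L)\bigr),\\
b-(g+\lambda\hat g)_b&=\frac{m_0}{\sqrt L}\bigl(\beta-\lambda g^0_b+O(1/L)\bigr).
\end{align*}
Here the derivatives of $g^0$ are evaluated at $(L\vartheta,\beta)$, and the $\beta$--derivatives of the errors are also $O(1/L)$. Since $\partial_b=\sqrt L\,m_0\,\partial_\beta$, in this region
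\[
A[g+\lambda\hat g]=A[\lambda g^0](L\vartheta,\beta)+O(1/L).
\]
Elsewhere $\hat g=0$. So for large $L$ all the functions $g+\lambda\hat g$ satisfy $m>0$ and $|\log A|<\eta$. For $b=0$ and $y\in I$ we have exactly
\[
m[g+\hat g]=m_0\bigl(1+\gamma'(L\vartheta)\bigr),\qquad
1-(g+\hat g)_{bb}=m_0^2(1-g^0_{bb})=m[g+\hat g]^2 .
\]
Thus $g+\hat g\in\mathcal G$, and $\int_I dy/m[g+\hat g](y,0)\to\varkappa\int_Idy/m_0$ as $L\to\infty$.

Starting from $g=0$, after finitely many steps this integral exceeds $R$. Concatenate the segments $g+\lambda\hat g$ into a smooth path $g(y,b,\lambda)$, stationary near the endpoints of each segment, and set $\Sigma=\int_{-\infty}^bg\,db'$.
\end{proof}

\subsection{Stopping the evolution at one scale}

\begin{prop}\label{p:freeze}
Let $\varphi$ be a calibrated integrand with mobility $B$, and let $\delta,r\in(0,1]$. There are a calibrated integrand $\tilde\varphi$ with mobility $\tilde B$, a number $\eps\in(0,r)$ and a neighbourhood $\mathcal V$ of $\tilde\varphi$ such that
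\[
\|\tilde\varphi-\varphi\|_{C^2}<\delta,\qquad\|\tilde B-B\|_\infty<\delta,
\]
and every solution of \eqref{e:pde}, with this $\eps$ and an integrand in $\mathcal V$, satisfies
\begin{equation}\label{e:frozen}
\inf_{\Ball_{9r}(x)}u_0\le u(x,t)\le\sup_{\Ball_{9r}(x)}u_0\qquad\text{for }x\in\R^2,\ 0\le t\le1/r .
\end{equation}
\end{prop}

\begin{proof}
Let $S$ generate $\varphi$. We choose parameters in the following order, each depending on $S,\delta,r$ and on the previous ones.
\begin{enumerate}
\item A small $\eta$, a large $R$, and the corresponding profile $\Sigma$.
\item A number $\theta\in(0,\frac12)$ such that, if $|\mu-1|\le\theta$, then $\mu\Sigma$ satisfies Lemma \ref{l:profile}(i) and $m[\mu\Sigma_b]\le2m[\Sigma_b]$.
\item A large integer $q$, a small $\ell_*\in(0,1/q)$, and a large $r'>2r$.
\end{enumerate}
Constants $C_0$ depend only on $S$. Constants $C_1$ depend only on $S$, $\Sigma$ and $\theta$.

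For all but countably many $c$, the set $\Z^2\cdot\nu_c$ is dense in $\R$, so there is a primitive $e\in\Z^2$ with $0<e\cdot\nu_c<\ell_*$. By Vitali's covering theorem we find finitely many disjoint compact intervals $J\subset(0,\pi)$, and open intervals $J^0$ with closure in the interior of $J$, with the following properties. First,
\begin{equation}\label{e:cover}
\bigl|[0,\pi]\setminus\textstyle\bigcup J^0\bigr|<\dfrac r{r'+2r}.
\end{equation}
Second, for each $J$ there are a primitive vector $e$ and a constant $\ell_0>0$ such that, on $J$,
\[
\ell(c):=e\cdot\nu_c\in(0,\ell_*),\qquad \mu:=\ell_0^3/\ell^3\in[1-\theta,1+\theta].
\]
The number $\eps$ is chosen last. The symbols $o$ and $O$ refer to $\eps\to0$ with everything else fixed.

\medskip\noindent\emph{Step 1 (the perturbation).}
Fix one interval $J$, and choose $e'\in\Z^2$ with $e\wedge e'=1$. On $J$ we use the variable $p=e'\cdot\nu_c/\ell$, for which $dp/dc=\ell^{-2}$. Put $E=\Theta/\ell$. If $z=z_1e+z_2e'$, then $E-z_1-pz_2$ is periodic in $z$, and
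\begin{equation}\label{e:E}
S_p=\ell^3E,\qquad\nabla E=n/\ell,\qquad\nabla E\wedge\nabla E_p=w,\qquad E_p=e\wedge Z .
\end{equation}
Set
\[
M=\lfloor r\ell_0^3/\eps\rfloor,\qquad N=4q^2M,\qquad h=\frac1{2qM},
\]
so that $NMh^2=1$ and $Nh=2q$. For $j\in\Z$ and each choice of sign, let
\[
F^\pm_j(z,p)=E(z,p)+jp\mp\tfrac12Mp^2 .
\]
Since $E_{pp}$ is bounded, for small $\eps$ this function has at most one critical point $p^*=p^*(z)$ in the interior of $p(J)$. Let $T(z)$ be the critical value. Both are smooth on the open set where they are defined, and
\begin{equation}\label{e:T}
\nabla T=\nabla E,\qquad\nabla p^*=\frac{\nabla E_p}{\pm M-E_{pp}},
\end{equation}
with the right--hand sides evaluated at $p^*$. Take a smooth cutoff $\varsigma$ with values in $[0,1]$, supported in the interior of $p(J)$ and equal to $1$ on $p(J^0)$. Define
\[
\Sigma_j^\pm(z,p)=\pm\,\ell_0^3\,\frac hN\,\Sigma\Bigl(\pm NT(z),\frac{p-p^*(z)}h,\varsigma(p^*(z))\Bigr),
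\]
extended by zero. It is smooth, and for small $\eps$ it vanishes for $p$ near the endpoints of $p(J)$. Translation of $z$ by $e$ preserves $p^*$ and adds $1$ to $T$, while translation by $e'$ replaces $j$ by $j+1$. Hence the locally finite sum $\sum_{j,\pm}\Sigma_j^\pm$ is periodic. We obtain $\tilde S$ by adding this sum to $S$ for every $J$, and extending by $\tilde S(z,c+\pi)=-\tilde S(z,c)$.

The terms of the sum have disjoint supports. Indeed $|\partial_p^2F_j^\pm|\le2M$, and $|p-p^*|\le h/8$ on the support of $\Sigma_j^\pm$. So on that support
\begin{equation}\label{e:band}
|E_p+j\mp Mp|\le\frac1{8q},\qquad N|T-F_j^\pm|\le\frac1{64}.
\end{equation}
The first inequality separates terms with the same sign. Suppose that $(z,p)$ lies in the supports of $\Sigma_j^+$ and $\Sigma_{j'}^-$, with critical values $T^+$ and $T^-$. Then $|2Mp-j+j'|\le1/(4q)$, and
\[
N(F_j^+-F_{j'}^-)=q^2(j-j')^2-q^2(2Mp-j+j')^2 .
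\]
Thus $N(T^+-T^-)$ is within $\frac1{16}+\frac1{32}$ of an integer. But $NT^+$ and $-NT^-$ both belong to $I+\Z$, so $N(T^+-T^-)\in[\frac14,\frac34]+\Z$. This is a contradiction.

\medskip\noindent\emph{Step 2 (the new integrand and its mobility).}
Consider one term $\Sigma_j^\pm$, and for the moment let $\tilde S=S+\Sigma_j^\pm$. Write $y=\pm NT$ and $p=p^*+hb$. By \eqref{e:T},
\[
\nabla\Sigma_j^\pm=\ell_0^3\Bigl[h\,\Sigma_y\nabla E-\frac{h^2}{1\mp2qhE_{pp}}\bigl(\Sigma_b-h\varsigma'\Sigma_\lambda\bigr)\nabla E_p\Bigr].
\]
Here and below, $\ell$, $\mu$, $w$ and the derivatives of $E$ are evaluated at $p^*$. Expanding $\nabla S$ about $p^*$ by means of \eqref{e:E}, we get
\begin{equation}\label{e:arc}
\nabla\tilde S(z,p^*+hb)=\nabla S(z,p^*)+\ell^3\bigl[h\,\alpha\,\nabla E+h^2\zeta\,\nabla E_p\bigr].
\end{equation}
The coefficients $\alpha,\zeta$ are smooth functions of $(z,p^*,y,b,h)$ up to $h=0$. They are periodic in $z$ and $y$, they do not depend on $j$, and
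\[
\alpha=b+\mu\Sigma_y,\qquad\zeta=\tfrac12b^2-\mu\Sigma_b\qquad\text{at }h=0 .
\]
Write $m=m[\mu\Sigma_b]$ and $A=A[\mu\Sigma_b]$. At $h=0$ we have $\alpha_b=m$ and $(\zeta_b/\alpha_b)_b=mA$. Differentiating \eqref{e:arc} in $b$ gives, uniformly,
\begin{equation}\label{e:nw}
\tilde n=m\,n+o(1),\qquad\tilde w=w\,m^3A+o(1).
\end{equation}
Since the supports are disjoint, these formulas hold for the full $\tilde S$ on the support of each term. Therefore $\tilde w>0$ and $\tilde n\cdot n>0$ everywhere, and $\tilde S$ generates a calibrated integrand $\tilde\varphi$. For small $\eps$,
\begin{equation}\label{e:crude}
C_1^{-1}\le|\tilde n|\le C_1,\qquad\tilde w\le C_1,\qquad\tilde\Theta-\Theta=o(1),\qquad|\tilde k|\le C_1r/\eps .
\end{equation}
The last bound follows from $\partial_c^3\Sigma_j^\pm=\pm\ell_0^3\ell^{-6}M\,\Sigma_{bbb}+O(1)$.

For fixed $c$, by \eqref{e:E} and \eqref{e:band}, $\tilde n$ differs from $n$ only where $e\wedge Z$ is within $1/(8q)$ of $\pm Mp+\Z$. By Remark \ref{r:Z}, this subset of $\T^2$ has measure at most $C_0/q$. Hence $|\tilde B-B|\le C_1/q$, which is less than $\delta$ for large $q$.

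\medskip\noindent\emph{Step 3 (the $C^2$ estimate).}
Let $f(z,c)=(\tilde\varphi-\varphi)(z,n(z,c))$. Since $(z,c)\mapsto(z,n/|n|)$ is a diffeomorphism, $\|\tilde\varphi-\varphi\|_{C^2}\le C_0\|f\|_{C^2}$. For fixed $z$, a term $\Sigma_j^\pm$ changes the convex curve $\xi(z,\cdot)$ only if $y\in I+\Z$, and only on the arc $|b|\le\frac18$. By the argument in Step 1 these arcs are disjoint, and the normals at their endpoints are unchanged. So $f$ vanishes outside them, and on each arc it can be computed from \eqref{e:arc}.

Let $p(c)=p^*+h\omega$ with $|\omega|\le\frac18$. Then $n(z,c)=\ell\,(a_1\nabla E+ha_2\nabla E_p)$, with smooth coefficients such that $a_1=1$ and $a_2=\omega$ at $h=0$. Consequently
\[
f=\ell^4h^2\,G(z,p^*,y,\omega,h),\qquad
G=w\Bigl[\max_b(\alpha a_2-\zeta a_1)-\max_b(\alpha^0a_2-\zeta^0a_1)\Bigr],
\]
where $\alpha^0,\zeta^0$ correspond to $\Sigma=0$. The maxima are unique and nondegenerate, since $\alpha_b>0$ and $(\zeta_b/\alpha_b)_b>0$. So $G$ is smooth up to $h=0$. At $h=0$ it equals $w[\max_b(\omega\alpha-\zeta)-\omega^2/2]$, and hence
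\[
|G_{\omega\omega}|=w\,|A^{-1}-1|\le C_0\eta,\qquad|G_{y\omega}|+|G_{yy}|\le C_1 .
\]
By \eqref{e:T}, the first two $z$--derivatives of $p^*$ are $O(h)$, and those of $\omega$ are $O(1)$. Moreover
\[
\nabla y=\pm\frac{2q}h\,\frac n\ell,\qquad\nabla^2y=O(1/h),\qquad\omega_c=\frac{1+o(1)}{\ell^2h},\qquad\omega_{cc}=O(1/h).
\]
By the chain rule, $f$ and its first derivatives are $o(1)$, and
\begin{gather*}
f_{cc}=G_{\omega\omega}+o(1),\qquad\nabla f_c=\pm2q\ell\,G_{y\omega}\,n+o(1),\\
\nabla^2f=(2q\ell)^2G_{yy}\,n\otimes n+o(1).
\end{gather*}
Thus $\|\tilde\varphi-\varphi\|_{C^2}\le C_0\eta+C_1q\ell_*+o(1)$. This is less than $\delta$ if $\eta$, $\ell_*$ and $\eps$ are small.

\medskip\noindent\emph{Step 4 (slow barriers).}
We now look for types which are admissible for $(\tilde\varphi,\eps)$, along any sequence $\eps\to0$. Take $j=0$ and either sign, and put $Y=\pm T$. We work in the region where $p^*\in p(J^0)$.

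Disjointness of the supports does not by itself prevent a term of the opposite sign from being nonzero at $(z,p^*)$ when $NY\notin I+\Z$. We therefore distinguish two cases. Let $I'=(\frac1{16},\frac7{16})$.

\emph{Case 1: $NY\in I'+\Z$.} Then $(z,p^*)$ lies in the support of no other term. Indeed, \eqref{e:band} holds trivially at $p=p^*$, so the argument of Step 1 applies, and $I'+I$ has distance $\frac3{16}>\frac3{32}$ from $\Z$. Since $\Sigma_{bb}=0$ at $b=0$ and $\varsigma'=0$, we get exactly
\[
\tilde n(z,p^*)=\bigl(1+\mu\Sigma_{yb}(NY,0,1)\bigr)\,n(z,p^*),
\]
which is a positive multiple of $\nabla T$. By \eqref{e:curv}, \eqref{e:T} and evenness,
\begin{equation}\label{e:slow}
0<\kappa^\eps_{\tilde\varphi}[Y(\cdot/\eps)]=\bigl(1+\mu\Sigma_{yb}(NY,0,1)\bigr)\frac{\ell^3w}{\eps(M\mp E_{pp})}\le\frac{C_0}r\,m_*(NY).
\end{equation}

\emph{Case 2: $NY\notin I'+\Z$.} Here we only use that, for fixed $\eps$, the curvature $\kappa^\eps_{\tilde\varphi}[Y(\cdot/\eps)]$ is bounded on compact subsets of the region.

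Fix such a compact set. By the two cases, there is a smooth periodic function $\pi_\eps$ with $0<\pi_\eps\le1$, equal to $1$ on $I$ and very small outside $I'$, such that on this set
\[
\pi_\eps(NY)\,\kappa^\eps_{\tilde\varphi}[Y(\cdot/\eps)]\le\frac{C_0}r\,m_*(NY).
\]
Since $m_*=1$ outside $I$, we have $R_\eps:=\int_0^1\pi_\eps/m_*\,dy>R-1$. Put
\[
\Psi(Y)=\frac1{R_\eps}\int_0^Y\frac{\pi_\eps}{m_*}(NY')\,dY',\qquad
\psi=\eps\ell_0\Psi\bigl(Y(x/\eps)\bigr)+\frac{r^2}4\,t .
\]
Then $|\Psi(Y)-Y|\le1/N$ and $|D\psi|=\ell_0\Psi'|n|/\ell>0$, so that
\[
|D\psi|\,\kappa^\eps_{\tilde\varphi}[\psi]\le\frac{C_0}{(R-1)r}<\frac{r^2}4
\]
if $R$ is large. Hence $\psi$ is a barrier. Write $x=x_1e+x_2e'$. Locally uniformly in the strip where $\pm x_2/(r\ell_0^3)\in p(J^0)$, we have
\[
p^*\to\pm\frac{x_2}{r\ell_0^3},\qquad
\psi\to\ell_0\Bigl(\pm x_1+\frac{x_2^2}{2r\ell_0^3}\Bigr)+\frac{r^2}4\,t .
\]
At a point with normal $\pm\nu_c$, $c\in J^0$, the limit has curvature $1/(\mu r)$ and inward speed $r^2\ell/(4\ell_0)$. So for every $c\in J^0+\pi\Z$ there is an admissible type $(c,\kappa,v)$ with $\kappa\ge1/(2r)$ and $v\le r^2/2$.

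\medskip\noindent\emph{Step 5 (the remaining directions).}
Let $\Phi(z)=\max_c\tilde\Theta(z,c)$ for $\frac12r'\le\eps|z|\le2r'$. By \eqref{e:crude}, if $r'$ is large then $|\tilde k|\le|z|/4$. For small $\eps$ the maximum is attained inside the arc $|c-\arg z|\le\pi/4$. On this arc $\tilde\Theta\ge|z|/2$, and so $\tilde\Theta_{cc}=-\tilde\Theta-\tilde k<0$. The maximizer $c^*$ is therefore unique and smooth, with $\nabla\Phi=\tilde n$ and $\nabla c^*=\tilde n_c/(\Phi+\tilde k)$. For $\psi=\eps\Phi(x/\eps)+r^2t/2$, formula \eqref{e:curv} gives
\[
|D\psi|\,\kappa^\eps_{\tilde\varphi}[\psi]=\frac{|\tilde n|\,\tilde w}{\eps(\Phi+\tilde k)}\le\frac{C_1}{r'}<\frac{r^2}2
\]
if $r'$ is large. Since $\psi\to|x|+r^2t/2$, the type $(c,1/r',r^2/2)$ is admissible for every $c$.

\medskip\noindent\emph{Step 6 (conclusion).}
By \eqref{e:cover} there is a smooth $\pi$--periodic function $\varrho\ge4r$ such that $\varrho\ge r'+2r$ outside $\bigcup J^0+\pi\Z$ and $\int_0^\pi\varrho\le14r$. For $0\le t\le1/r$, let $K(t)$ be the convex body with support function $s_\varrho-r^2t$. Then $\Ball_{3r}(0)\subset K(t)\subset\Ball_{8r}(0)$. Its inward speed is $r^2$. Its curvature is at most $1/(3r)$ in all directions, and at most $1/(r'+r)$ outside $\bigcup J^0+\pi\Z$. By Steps 4 and 5, all its types are dominated.

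Lemma \ref{l:avoid}, with $\Omega=\Ball_{8r}(0)$, now provides $\eps<r$ and $\mathcal V$. Translating by a point of $\eps\Z^2$ nearest to $x$, we obtain the upper bound in \eqref{e:frozen}. The lower bound follows by considering $-u$.
\end{proof}

\section{Effective motions as $\eps\to0$}\label{s:eff}

\subsection{A fixed calibrated integrand}
For a fixed calibrated integrand, the mobility $B$ gives the correct speed as $\eps\to0$. We need this fact in the following form.

\begin{prop}\label{p:move}
Let $\varphi$ be calibrated with mobility $B$. Let $\Lambda=\{\rho\nu_c: r_1\le\rho\le r_2,\ c_1\le c\le c_2\}$ with $r_1>0$. Fix a sign, and $v\in\R$ such that
\begin{equation}\label{e:sector}
v>\pm B(c)/\rho\qquad\text{on }\Lambda .
\end{equation}
Given $\delta>0$, for all small $\eps$ there is a barrier for $(\varphi,\eps)$ of the form $\pm\psi(x)+vt$, defined for $x\in\Lambda$, with $|\psi(x)-|x||<\delta$.
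\end{prop}

\begin{proof}
\emph{Step 1 (an approximate corrector).}
By Remark \ref{r:Z},
\[
\mathcal L\chi:=\mathcal D(\mathcal D\chi/w)=w\,(\tau_c\cdot\nabla_Z)^2\chi,
\]
and $f=B/(|n|w)-1$ has zero mean in $Z$. Given $0<\eta<\frac12\min B$, let $f_0$ be a truncation of the Fourier series of $f$ in $Z$ such that $|n|w|f-f_0|\le\eta$ for all $(z,c)$. Outside a finite set of directions, the equation $(\tau_c\cdot\nabla_Z)^2\chi_0=f_0$ has a periodic solution which is smooth in $(Z,c)$. Let $\mathcal N$ be a small $\pi$--periodic neighbourhood of that set. Let $\vartheta(c)\in[0,1]$ be a smooth cutoff, vanishing near the set and equal to $1$ outside $\mathcal N$. For $\chi=\vartheta\chi_0$ we get
\[
H:=|n|(w+\mathcal L\chi)=(1-\vartheta)|n|w+\vartheta\bigl(B+|n|w(f_0-f)\bigr).
\]
Thus $|H-B|\le\eta$ outside $\mathcal N$, and $B/C\le H\le CB$ everywhere, with $C>1$ independent of $\eta$ and $\mathcal N$. Choose a smooth $\pi$--periodic $\varrho$ with values between $1$ and $C^{\pm1}$, equal to $C^{\pm1}$ on $\mathcal N$ and to $1$ outside a slightly larger set. Then
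\begin{equation}\label{e:H}
\pm H/\varrho\le\pm B+\eta .
\end{equation}
By shrinking $\mathcal N$ we make the function $s=s_\varrho$ of \eqref{e:supp} as close to $1$ in $C^1$ as we wish.

\medskip\noindent\emph{Step 2 (the barrier).}
For $x$ near $\Lambda$ let $\Phi=\eps\max_c\Theta(z,c)/s(c)$. The function $\eps\Theta/s$ converges to $x\cdot\nu_c/s$, in $C^2$ with respect to $c$. Since $s+s''>0$, the limit has a unique and nondegenerate maximum. So for small $\eps$ the maximizer $c^*$ is unique and smooth. Differentiating $\eps\Theta=\Phi s$ and $\eps\Theta_c=\Phi s'$, we find
\[
\nabla\Phi=\eps\,\frac ns,\qquad\nabla c^*=\eps\,\frac{n_c-n\,s'/s}{\Phi\varrho+\eps k}.
\]
Put $a=1/(\Phi\varrho)$ and $\psi=\Phi+\eps^2a\chi/s$, with all functions of $c$ evaluated at $c^*$. Then $sD\psi=n+\eps a\nabla\chi+O(\eps^2)$. This is a positive multiple of $n(z,c(z))$, where
\[
c(z)=c^*+\eps a\,\mathcal D\chi/w+O(\eps^2).
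\]
The remainders are $\eps^2$ times smooth functions of $(z,c^*,\Phi,\eps)$, periodic in $z$, so their $z$--gradients are also $O(\eps^2)$. By \eqref{e:curv},
\[
|D\psi|\,\kappa_\varphi^\eps[\psi]=\frac{|n|}s\,a\,(w+\mathcal L\chi)+O(\eps)=\frac H{s\varrho\,\Phi}+O(\eps).
\]
As $\eps\to0$ we have $\Phi\,(s\nu_{c^*}+s'\tau_{c^*})\to x$. Hence $(\Phi,c^*)$ is as close as we wish to $(|x|,\arg x)$ if $\mathcal N$, and then $\eps$, are small. The claim follows from \eqref{e:sector}, \eqref{e:H} and evenness, provided $\eta$ was chosen small.
\end{proof}

\subsection{An integrand with two effective motions}

\begin{theorem}[Failure of homogenization]\label{t:main}
For every $\delta>0$ there are an integrand $\varphi$, a continuous, even and positive function $B$ on $S^1$, and sequences $\eps_j\to0$ and $\eps_j'\to0$, such that
\[
\bigl\|\varphi-|\nu|\bigr\|_{C^2}<\delta,\qquad\overline\varphi(\nu)=|\nu|,\qquad\|B-1\|_\infty\le\delta,
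\]
and the following hold for every initial datum $u_0$.
\begin{itemize}
\item[(i)] For every $\eps>0$, problem \eqref{e:pde} satisfies the comparison principle and has a unique solution $u^\eps$.
\item[(ii)] $u^{\eps_j}\to u_0$ locally uniformly in $\R^2\times[0,\infty)$.
\item[(iii)] $u^{\eps_j'}$ converges locally uniformly in $\R^2\times[0,\infty)$ to the solution of \eqref{e:eff}.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\delta<1$, and that all even $1$--homogeneous functions in the open $C^2$--ball $\mathcal V_1$ of radius $\delta$ about $\varphi_1=|\nu|$ are integrands. Enumerate the data $(\Lambda,\pm,v)$ of Proposition \ref{p:move} which have rational parameters. Fix also a sequence $(u_0^i)$ which is uniformly dense among the initial data.

\medskip\noindent\emph{Construction.}
Suppose that we have an open set $\mathcal V_j$ and a calibrated integrand $\varphi_j\in\mathcal V_j$, with mobility $B_j$. Choose $\eps_j'<1/j$ so that Proposition \ref{p:move} gives a barrier, with error less than $1/j$, for each of the first $j$ data which satisfies \eqref{e:sector} for $B_j$. Let $u_j^{i,\eps}$ be the solution of \eqref{e:pde} for $\varphi_j$ and $u_0^i$. Choose a closed ball $\mathcal U_j\subset\mathcal V_j$, centred at $\varphi_j$ and of radius less than $1/j$, such that for every integrand in $\mathcal U_j$:
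\begin{itemize}
\item[(a)] the finitely many functions just obtained are barriers at $\eps=\eps'_j$;
\item[(b)] if $i\le j$ and $1/j\le\eps\le j$, every bounded subsolution initially below $u_0^i$ is at most $u_j^{i,\eps}+1/j$ on $\Ball_j(0)\times[0,j]$, and the symmetric statement holds for supersolutions.
\end{itemize}
Property (b) holds for a small radius. Otherwise, by (V2), the half--relaxed limit of truncated counterexamples would violate (V1) for $\varphi_j$.

Now apply Proposition \ref{p:freeze} with $r=1/j$. It gives $\eps_j<1/j$, a calibrated integrand $\varphi_{j+1}$ with $\|B_{j+1}-B_j\|_\infty<2^{-j}\delta$, and an open neighbourhood $\mathcal V_{j+1}\subset\mathcal U_j$ of $\varphi_{j+1}$ in which \eqref{e:frozen} holds.

The balls $\mathcal U_j$ are nested, so $\varphi_j$ converges in $C^2$ to an integrand $\varphi$ which belongs to every $\mathcal U_j$ and every $\mathcal V_j$. The mobilities converge uniformly to a function $B$ with $|B-1|\le\delta$. Remark \ref{r:cell} and uniform convergence give $\overline\varphi=|\nu|$.

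\medskip\noindent\emph{Proof of (i).}
Letting $j\to\infty$ in (b), we get comparison for the data $u_0^i$. By density and invariance under addition of constants, comparison holds for all data. By (V2), the solutions for $\varphi_j$ then converge to a solution for $\varphi$.

\medskip\noindent\emph{Proof of (ii).}
This follows from \eqref{e:frozen} with $r=1/j$, since $\varphi\in\mathcal V_{j+1}$.

\medskip\noindent\emph{Proof of (iii).}
A rational datum which satisfies \eqref{e:sector} for $B$ satisfies it for $B_j$ when $j$ is large. By (a), the function $\pm|x|+vt$ is then a uniform limit on $\Lambda$ of barriers for $(\varphi,\eps_j')$. So $(c,\kappa,v)$ is admissible whenever $\kappa\neq0$, $v$ is rational and $v>B(c)\kappa$. Consequently,
\begin{equation}\label{e:dom}
\text{every type $(c,\kappa,v)$ with $v>B(c)\kappa$ is dominated.}
\end{equation}

Write $u_j=u^{\eps_j'}$. These functions are uniformly bounded by (i); let $\overline u$ be their upper half--relaxed limit. Since $B<2$, Lemma \ref{l:avoid} applies to discs of radius $(r^2-6t)^{1/2}$, $0\le t\le r^2/8$, started at any time. It yields $\overline u(\cdot,0)\le u_0$ and
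\[
\overline u(x,t)\le\max_{|x'-x|\le2r}\overline u(x',t-r^2/10)\qquad\text{for }t\ge r^2/10 .
\]

Let $\overline u-\phi$ have a local maximum at $P=(x_0,t_0)$, with $t_0>0$ and $\overline u(P)=\phi(P)=a$. If $D\phi(P)=0$ and $D^2\phi(P)=0$, the last inequality gives $\phi_t(P)\le0$ as $r\to0$.

Suppose instead that $D\phi(P)\ne0$ and that the subsolution inequality for \eqref{e:eff} fails. By \eqref{e:dom}, the type of $\phi$ at $P$ is dominated. So there are barriers $\psi_j\to\psi$ in a closed cylinder $Q$ centred at $P$, in which $\overline u\le\phi$ and \eqref{e:touch} holds for $\phi-a$. Along a subsequence, take $P_j=(x_j,t_j)\to P$ with $u_j(P_j)\to a$, and put
\[
\mathcal Z_j=\{u_j\ge u_j(P_j)\}\cap Q\cap\{t\le t_j\}.
\]
All limit points of these sets lie in $\{\phi\ge a,\ t\le t_0\}$, and $\psi_j(P_j)\to0$. By \eqref{e:touch}, the minimum points of $\psi_j$ on $\mathcal Z_j$ converge to $P$. This contradicts (P2).

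By (V3), $\overline u$ is a subsolution of \eqref{e:eff}. The same argument applied to $-u_j$ shows that the lower half--relaxed limit is a supersolution, initially above $u_0$. The conclusion follows from (V1).
\end{proof}

\begin{remark}[Higher dimensions]
In $\R^d=\R^2\times\R^{d-2}$ write $z=(z',z'')$ and $\nu=(\nu',\nu'')$. Let $\chi$ be a smooth even function on $S^{d-1}$, equal to $1$ near $\{\nu''=0\}$ and to $0$ near $\{\nu'=0\}$. The integrand
\[
|\nu|+\chi(\nu/|\nu|)\bigl(\varphi(z',\nu')-|\nu'|\bigr)
\]
is $C^2$--close to the area integrand, and the functions $u^\eps(x',t)$ solve its level set equation. So in every dimension $d\ge2$ there are solutions, with a fixed initial datum, which have two different limits.
\end{remark}

\end{document}
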